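\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Uio}{\mathbf U^{\imath0}}
\newcommand{\Ul}{\mathbf U_{\mathfrak l}}
\newcommand{\Um}{\mathbf U_{\mathfrak m}}
\newcommand{\Mi}{M^\imath}
\newcommand{\Li}{L^\imath}
\newcommand{\Oi}{\mathcal O^\imath}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\bu}{\bullet}
\newcommand{\Rc}{\check R}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathcal T}
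\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\VV}{\mathbb V}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}

\title{Kazhdan--Lusztig theory for $\imath$quantum supergroups of type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the characters of all simple highest weight modules over the $\imath$quantum supergroups of type AIII, including those with odd black nodes. We show that their category $\mathcal O$ is equivalent to a Serre quotient of the BGG category of a direct sum of general linear Lie superalgebras. Hence the multiplicities in Verma modules are values of (super) Kazhdan--Lusztig polynomials. The starting point is an embedding of the $\imath$quantum supergroup into the Drinfeld--Jimbo quantization of the fixed point subalgebra.
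\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A quantum symmetric pair $(\U,\Ui)$, in the sense of Letzter \cite{Le99} and Kolb \cite{Ko14}, consists of a quantum group and a coideal subalgebra which deforms the enveloping algebra of the fixed points of an involution. Shen \cite{Sh25} constructed the super analogues of type AIII, with odd roots allowed among both white and black nodes, and proved a Schur duality with the Hecke algebra of type B. Other basic types were treated in \cite{SW25}.

Through their canonical bases, $\imath$quantum groups control the Kazhdan--Lusztig theory of other categories \cite{BW18}. Their own representation theory is much less developed, because they have no evident Cartan subalgebra or triangular decomposition. Watanabe \cite{Wa21} classified, in several types, the finite-dimensional simple modules which admit a classical limit. Stroppel and Wang \cite{StW26} studied Verma modules and their finite-dimensional quotients for $(\gl_4,\gl_2\times\gl_2)$. Recently L.~Wang \cite{WL26} constructed Verma modules for all purely even quasi-split pairs of type AIII, and showed that every finite-dimensional simple weight module is a quotient of one. To our knowledge, the composition multiplicities of these Verma modules have not been determined in general rank, and there is no highest weight theory in the super case.

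\subsection{Goal}

Our goal is to solve the Kazhdan--Lusztig problem for the algebras $\Ui$ of \cite{Sh25}: to set up a highest weight theory, and to find the character of every simple highest weight module. We make no assumption of integrality, typicality or finite dimensionality. The parameter $q$ is transcendental, as in \cite{Sh25}.

\subsection{Main results}

Let the natural module $V$ of $\U$ have dimension $2r+m$, where $r$ is the real rank. The fixed point subalgebra is isomorphic to a Levi subalgebra $\mathfrak l\subset\gl(V)$ with blocks of sizes $r+m$ and $r$. Let $\Ul\subset\U$ be its Drinfeld--Jimbo quantization.

\begin{thmA}[Theorem \ref{thm:miura}]
There is an explicit injective algebra homomorphism $\mu\colon\Ui\to\Ul$. If $m=0$, it identifies $\Ui$ with the image of a quantum loop superalgebra under a tensor product of two evaluation maps.
\end{thmA}

We use $\mu$ to construct Verma modules $\Mi(\nu)$ and their simple quotients $\Li(\nu)$. Up to a choice of signs, the highest weight $\nu$ is a tableau with $r$ rows of length two and $m$ rows of length one, filled with nonzero scalars. The order of the entries within a row is immaterial.

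Fix the cosets of the entries modulo $q^{2\Z}$. Let $\Oi$ be the category generated by the corresponding Verma modules under direct sums, subquotients and tensoring with $V$ and $V^*$. The boxes in each coset index a basis of a superspace. Let $\g$ be the direct sum of the general linear Lie superalgebras of these spaces. Tableaux then become integral weights of $\g$, and label the Verma modules $M(\nu)$ and simple modules $L(\nu)$ in its BGG category $\mathcal O$. Call a tableau \emph{antidominant} if it is so along each row.

\begin{thmB}[Theorem \ref{thm:KL}]
The category $\Oi$ is equivalent to the quotient of $\mathcal O$ by the Serre subcategory generated by the $L(\eta)$ with $\eta$ not antidominant. For every $\nu$ and every antidominant $\eta$,
\[
[\Mi(\nu):\Li(\eta)]=[M(\nu):L(\eta)].
\]
\end{thmB}

The right-hand side is the value at $1$ of a super Kazhdan--Lusztig polynomial \cite{CLW15,BLW17}, and of an ordinary one in the purely even case. When all entries lie in one coset we have $\g=\gl(V)$. Thus the answer is governed by the ambient Lie superalgebra, although $\Ui$ deforms $U(\mathfrak l)$. As an application we decide which $\Li(\nu)$ are finite-dimensional (Corollary \ref{cor:fd}).

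Our model is the theory of finite $W$-algebras for a pyramid with two columns. The map $\mu$ is an analogue of the Miura transform \cite{BK08}. Theorem B is an analogue of results of Mili\v ci\'c--Soergel \cite{MS97} and Losev \cite{Lo12}; for $W$-superalgebras see \cite{CW26,LP26}. A link between $q$-Schur algebras of type B and quantum affine $\gl_n$ appears in \cite{DDY18}.

Several of our tools are borrowed. The matrix $X$ below goes back to \cite{NDS97}, see also \cite{KS09}, and relation \eqref{eq:RE} is of the kind defining braided Yangians \cite{GS19}. Generating projectives from a singular Verma module is an idea of \cite{MS97}. Comparing categorical actions through cyclotomic quotients follows \cite{LW15,BLW17}.

\subsection{Organization}

Section \ref{sec:pair} gives matrix generators of $\Ui$. In Section \ref{sec:miura} we prove Theorem A, and in Section \ref{sec:hw} we construct Verma modules. Section \ref{sec:trans} studies translation functors and central characters. Theorem B is proved in Section \ref{sec:KL}, and applied to finite-dimensional modules in Section \ref{sec:fd}.

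\section{Quantum supersymmetric pairs of type AIII}\label{sec:pair}

In this section we fix notation and generate $\Ui$ by the entries of a matrix.

\subsection{The quantum supergroup}

Let $\kk\supset\Q(q)$ be an algebraically closed field and $z=q-q^{-1}$. Fix $r\ge1$ and $m\ge0$. Put $N=2r+m$, $a'=N+1-a$, and
\[
\I_-=\{1,\dots,r\},\quad \I_\bu=\{r+1,\dots,r+m\},\quad \I_+=\{r+m+1,\dots,N\},\quad \I=\I_\bu\cup\I_+ .
\]
Let $V=V_-\oplus V_\bu\oplus V_+$ have basis $v_1,\dots,v_N$, and put $W=V_\bu\oplus V_+$. Set $s_a=1$ if $v_a$ is even and $s_a=-1$ if it is odd. The parity assumption of \cite[\S4.1]{Sh25} reads: $s_a=s_{a'}$ for $a\in\I_\pm$, and $s_{r+1}=s_{r+m}$ if $m>0$.

Let $\U=U_q(\gl(V))$, with generators $E_j,F_j,D_a^{\pm1}$ and natural representation $\pi$. Here $D_a$ acts in weight $\beta$ by $q^{(\ep_a,\beta)}$, where $(\ep_a,\ep_b)=s_a\delta_{ab}$, and $K_j=D_jD_{j+1}^{-1}$. We omit the parity operator of \cite{Sh25} and regard $\U$ as a Hopf superalgebra, with
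\[
\Delta(E_j)=E_j\otimes1+K_j\otimes E_j,\qquad \Delta(F_j)=F_j\otimes K_j^{-1}+1\otimes F_j .
\]
A matrix over a superalgebra $A$ is an even element of $A\otimes\End V$. Sign conventions for its entries will play no role. Numerical subscripts refer to copies of $V$, and $X_{\bu+}$, $X_{WW}$, etc.\ denote blocks. In an \emph{ordered monomial}, each odd factor occurs at most once.

Let $\mathcal R\in\U^{\le0}\widehat\otimes\U^{\ge0}$ be the universal $R$-matrix, so that $\mathcal R\Delta=\Delta^{\rm op}\mathcal R$. The braiding $\Rc$ of $V\otimes V$ satisfies $\Rc-\Rc^{-1}=z$. It acts on $v_a\otimes v_a$ by $s_aq^{s_a}$, and
\begin{equation}\label{eq:R}
\Rc(v_a\otimes v_b)=\pm v_b\otimes v_a\quad(a>b),\qquad \Rc^{-1}(v_a\otimes v_b)=\pm v_b\otimes v_a\quad(a<b).
\end{equation}
Put $L^+=(1\otimes\pi)(\mathcal R)$ and $L^-=(1\otimes\pi)(\mathcal R_{21}^{-1})$. We use the following standard facts; see \cite{FRT90,Ya94,LZ25}.

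\smallskip
(U1) The matrix $L^+$ is upper triangular over $\U^{\le0}$, and $L^-$ is lower triangular over $\U^{\ge0}$. The $(a,b)$ entries have weight $\ep_b-\ep_a$. Also $L^\pm_{aa}=D_a^{\pm1}$ and $L^+_{a,a+1}\in\kk^\times D_aF_a$. The entries generate $\U$, with the remaining defining relations
\begin{equation}\label{eq:RTT}
\Rc L_2^\pm L_1^\pm=L_2^\pm L_1^\pm\Rc,\qquad \Rc L_2^+L_1^-=L_2^-L_1^+\Rc .
\end{equation}
Any triangular matrices with mutually inverse diagonals satisfying \eqref{eq:RTT} will be called an \emph{RTT pair}.

(U2) Order the nonzero off-diagonal entries of $L^\pm$ in any way. The products of a Laurent monomial in the $D_a$ with an ordered monomial form a basis of $\U$. Over $\mathcal A=\Q[q]_{(q-1)}$ they span a subalgebra, whose reduction at $q=1$ is free supercommutative on these entries and the $D_a^{\pm1}$.

(U3) For a matrix $Y$ put $\tr Y=\sum_bs_bq^{-s_b-2\sum_{c>b}s_c}Y_{bb}$. Up to a scalar, this is the categorical partial trace over $V$. It satisfies $\tr_2\Rc=1$ and $\tr_2(\Rc Y_1\Rc^{-1})=\tr Y$, and hence
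\begin{equation}\label{eq:tr}
\tr_2(\Rc Y_1\Rc)=\tr Y+zY .
\end{equation}

The same notation is used for any subspace of $V$ spanned by basis vectors.

\subsection{The $\imath$quantum supergroup}

A node $j$ is black if $j,j+1\in\I_\bu$, and white otherwise. Put $\tau j=N-j$. Set $d_i=D_i$ for $i\in\I_\bu$ and $d_i=D_iD_{i'}$ for $i\in\I_+$, and let $\Uio=\kk[d_i^{\pm1}]$. The algebra $\Ui$ is generated by $\Uio$, by $E_j$ and $B_j=F_j$ for black $j$, and by
\[
B_j=F_j+\varsigma_jT_{w_\bu}(E_{\tau j})K_j^{-1}\qquad(j\text{ white}).
\]
Here $T_{w_\bu}$ is the braid operator of \cite[\S4.1]{Sh25}, $\varsigma_j\in\kk^\times$, and $\varsigma_j=\varsigma_{\tau j}$ for $j<r$. If $m=0$, any multiple of $K_r^{-1}$ may be added to $B_r$. We include $D_i$, and not only $D_i^2$, for $i\in\I_\bu$. These elements normalize the generators, so this does not affect the results we quote.

Filter $\U$ by giving the white $F_j$ degree $1$ and the other generators degree $0$. Let $\U_\bu^+$ be generated by the black $E_j$. The subalgebra $\U_\bu^+\U^0\U^-$ is graded, and we identify it with its image in $\gr\U$. We need three facts from \cite[\S\S4.2, 4.4, 5.2]{Sh25}.

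\smallskip
(I1) $\Delta(\Ui)\subset\Ui\otimes\U$.

(I2) $\gr\Ui=\U_\bu^+\Uio\U^-$. This restates the basis theorem for the monomials in the $B_j$.

(I3) Let $wv_a=v_{a'}$ for $a\in\I_\pm$. After rescaling the $E_j,F_j$ by a Hopf automorphism, there is $Q\in\kk^\times$ such that $\pi(\Ui)$ commutes with
\[
J=\begin{pmatrix}0&0&w\\0&Q&0\\w&0&Q-Q^{-1}\end{pmatrix}.
\]

Fact (I3) is $\imath$Schur duality in degree one. The rescaling multiplies each pair $\varsigma_j,\varsigma_{\tau j}$ by an arbitrary common factor. The one remaining parameter determines $Q$, so all parameters are covered. For instance, if $m>0$ we arrange that $\pi(B_r)=e_{r+1,r}+Qe_{r+1,r'}$ and $\pi(B_{\tau r})=e_{r',r+m}+Q^{-1}e_{r,r+m}$.

\subsection{Matrix generators}

Define
\[
X=(L^-)^{-1}JL^+,\qquad \Lambda^\pm=w(L^\mp_{--})^{-1}w,\qquad \ell^\pm=\Lambda^\pm L^\pm_{++}.
\]
Invert \eqref{eq:RTT}, exchange the two copies of $V$, and conjugate by $w\otimes w$. This shows that $\Lambda^\pm$ is an RTT pair on $V_+$. Hence so is $\ell^\pm$, with diagonal entries $d_i^{\pm1}$. Triangularity gives
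\begin{equation}\label{eq:X}
X=\begin{pmatrix}0&0&w\ell^+\\0&Q(L^-_{\bu\bu})^{-1}L^+_{\bu\bu}&X_{\bu+}\\(\ell^-)^{-1}w&X_{+\bu}&X_{++}\end{pmatrix}.
\end{equation}
Comparing degrees term by term, we find the following leading terms in $\gr\U$:
\begin{equation}\label{eq:lead}
\begin{gathered}
\ell^+_{ab}\sim D_{a'}L^+_{ab},\qquad \ell^-_{ab}\sim\Lambda^-_{ab}D_b^{-1},\qquad X_{\bu+}\sim Q(L^-_{\bu\bu})^{-1}L^+_{\bu+},\\
X_{ab}\sim\pm D_aL^+_{a'b}\qquad(a\in\I_+,\ b>a').
\end{gathered}
\end{equation}
Let $\Um$ be the subalgebra generated by the entries of $L^\pm_{\bu\bu}$ and $\ell^\pm$.

\begin{proposition}\label{prop:X}
\begin{enumerate}
\item The matrix $X$ has entries in $\Ui$. It defines a natural endomorphism of the $\Ui$-module $M\otimes V$, for every $\Ui$-module $M$. For $M\otimes V$ in place of $M$, this endomorphism is $\Rc X_1\Rc$. In particular, $X_1\Rc X_1$ commutes with $\Rc$.
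\item The algebra $\Ui$ is generated by $\Um$ and the entries of $X_{WW}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $b\in\Ui$, the matrix $(1\otimes\pi)\Delta^{\rm op}(b)$ commutes with $J$ by (I1) and (I3). So $X=(1\otimes\pi)(\mathcal R_{21})\,J\,(1\otimes\pi)(\mathcal R)$ commutes with $(1\otimes\pi)\Delta(b)$. The formula for $M\otimes V$ follows from $(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23}$ and its companion.

Suppose that the image $\bar X$ of $X$ in $(\U/\Ui)\otimes\End V$ is nonzero. Grade $\End V$ by $\deg e_{ab}=b-a$. Since $\Delta(B_j)\in1\otimes F_j+\Ui\otimes\U^{\ge0}$, the lowest component of $\bar X$ supercommutes with every $e_{j+1,j}$. It is therefore a multiple of $e_{N1}$ or of the identity. But $X_{N1}=\pm d_N$ and $X_{11}=0$ lie in $\Ui$, a contradiction. This proves (1).

By (1) and \eqref{eq:X}, the algebra generated in (2) lies in $\Ui$ and contains all entries of $X$. It also contains $\Uio$ and the black $E_j,F_j$. By \eqref{eq:lead}, for each white $j$ it contains an element with leading term in $\kk^\times d_iF_j$ for some $i$. We take $X_{j',j+1}$ if $j\le r$, the $(j,j+1)$ entry of $L^-_{\bu\bu}X_{\bu+}$ if $j\in\I_\bu$, and $\ell^+_{j,j+1}$ if $j\in\I_+$. Now (2) follows from (I2).
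\end{proof}

\section{The Miura map}\label{sec:miura}

In this section we exhibit solutions of one quadratic relation over $\Ui$ and over $\Ul$, and show that they define an embedding.

\subsection{Reflection matrices}

Put $\Rc(u,v)=u\Rc-v\Rc^{-1}$. We call $S(u)$ a \emph{reflection matrix} if
\begin{equation}\label{eq:RE}
\Rc(u,v)\,S_1(v)\Rc S_1(u)=S_1(u)\Rc S_1(v)\,\Rc(u,v).
\end{equation}

\begin{lemma}\label{lem:RE}
\begin{enumerate}
\item For a constant matrix $Y$, the matrix $Y-u$ is a reflection matrix if and only if $Y_1\Rc Y_1$ commutes with $\Rc$.
\item Let $S(u)$ be a reflection matrix whose entries supercommute with those of an RTT pair $L^\pm$. Then $(L^-)^{-1}S(u)(\alpha L^+-uL^-)$ is a reflection matrix for every scalar $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Rc(u,v)=(u-v)\Rc+vz=(u-v)\Rc^{-1}+uz$. Using these two expressions, one sees that $\Rc A=B\Rc$ implies
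\[
\Rc(u,v)(uA+vB)=(vA+uB)\Rc(u,v).
\]
Taking $A=Y_1\Rc$ and $B=\Rc Y_1$ gives (1).

Put $T(u)=\alpha L^+-uL^-$. Taking $A=L_2^+L_1^-$ and $B=L_2^-L_1^+$ gives $\Rc(u,v)T_2(v)T_1(u)=T_2(u)T_1(v)\Rc(u,v)$. Also $T_1(v)\Rc(L_1^-)^{-1}=(L_2^-)^{-1}\Rc T_2(v)$ by \eqref{eq:RTT}. So the matrix $S'$ in (2) satisfies
\[
S'_1(v)\Rc S'_1(u)=(L_2^-L_1^-)^{-1}\cdot S_1(v)\Rc S_1(u)\cdot T_2(v)T_1(u).
\]
Now move $\Rc(u,v)$ through the three factors.
\end{proof}

\begin{lemma}\label{lem:span}
Let $S(u)=-u+S^{(0)}+u^{-1}S^{(1)}$ be a reflection matrix on $W$, with $S^{(1)}$ supported in the $++$ block. For any order on the entries of $S^{(0)}$ and $S^{(1)}_{++}$, the ordered monomials span the algebra which these entries generate.
\end{lemma}

\begin{proof}
The universal $\mathcal A$-algebra with these generators and relations is graded by $\deg S^{(k)}=k+1$, and its components are finitely generated over $\mathcal A$. At $q=1$, relation \eqref{eq:RE} becomes $(u-v)[S_2(v),S_1(u)]=0$, so the algebra becomes supercommutative. Apply Nakayama's lemma to each component.
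\end{proof}

\subsection{Construction of the embedding}

Consider the Schur complement of the upper left block of $X-u$. By \eqref{eq:X} it is
\begin{equation}\label{eq:S}
S(u)=-u+X_{WW}+u^{-1}\bigl(0\oplus(\ell^-)^{-1}\ell^+\bigr).
\end{equation}
It is a reflection matrix on $W$. Indeed, $X-u$ is one on $V$, so $G(u)=(X-u)^{-1}$ satisfies
\[
\Rc(u,v)G_1(u)\Rc^{-1}G_1(v)=G_1(v)\Rc^{-1}G_1(u)\Rc(u,v).
\]
Let $\Pi$ be the projection onto $W$. Then $\Pi_1\Pi_2$ commutes with $\Rc$, and $\Pi_2\Rc^{-1}\Pi_2=\Rc^{-1}\Pi_1\Pi_2$ by \eqref{eq:R}. Multiplying by $\Pi_1\Pi_2$ on both sides gives the same relation for $G(u)_{WW}=S(u)^{-1}$, which is \eqref{eq:RE}.

From now on $L^\pm$ stands for $L^\pm_{WW}$. The algebra $\Ul=U_q(\gl(W))\otimes U_q(\gl(V_-))$ is generated by the supercommuting RTT pairs $L^\pm$ and $\Lambda^\pm$, and it contains $\Um$. Put $Y=0\oplus(\Lambda^-)^{-1}\Lambda^+$, a matrix on $W$, and
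\begin{equation}\label{eq:Smu}
S^\mu(u)=(L^-)^{-1}(1+Q^{-1}u^{-1}Y)(QL^+-uL^-).
\end{equation}
Lemma \ref{lem:RE}, applied with $S=1$, shows that $Y_1\Rc Y_1$ commutes with $\Rc$ on $V_+\otimes V_+$. By \eqref{eq:R} it vanishes on the other basis vectors of $W\otimes W$, so it commutes with $\Rc$ there too. Applying the lemma again, $S^\mu(u)$ is a reflection matrix. By triangularity, its coefficient of $u^{-1}$ and the $\bu\bu$ block of its constant term are the same as for $S(u)$.

\begin{theorem}\label{thm:miura}
There is a unique algebra homomorphism $\mu\colon\Ui\to\Ul$ which is the identity on $\Um$ and satisfies
\[
\mu(X_{WW})=Q(L^-)^{-1}L^+-Q^{-1}(L^-)^{-1}YL^- .
\]
It is injective. If $m=0$, its image is generated by the coefficients of $(Q^{-1}\Lambda^++u\Lambda^-)(QL^+-uL^-)$.
\end{theorem}

\begin{proof}
Let $\mathcal G$ list the off-diagonal entries of $L^\pm_{\bu\bu}$ and $\ell^\pm$, followed by the entries of $S^{(0)}$ outside the $\bu\bu$ block. Call the product of a Laurent monomial in the $d_i$ with an ordered monomial in $\mathcal G$ \emph{standard}. We claim that the standard monomials are linearly independent, whether they are formed with $S$ or with $S^\mu$.

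For $S$, it suffices to treat the leading terms \eqref{eq:lead}. Once the factor $Q$ is dropped, these lie in the $\mathcal A$-form of (U2). At $q=1$, together with the $d_i$, they are part of a free generating set. To complete it, add the $D_a$ with $a\in\I_+$ and the off-diagonal entries of the full lower triangular matrix outside the $\bu\bu$ block. This proves the claim for $S$.

For $S^\mu$, use the automorphisms $L^\pm\mapsto t_1^{\pm1}L^\pm$, $\Lambda^\pm\mapsto t_2^{\pm1}\Lambda^\pm$ of $\Ul$ to reduce to $Q=1$. Then set $q=1$ and take differentials at the point $L^\pm=1$, $\Lambda^\pm=1$. Put $\xi=d(L^+-L^-)$ and $\zeta=d(\Lambda^+-\Lambda^-)$; their entries form a basis of the cotangent space. Up to nonzero scalars, the differentials of the $d_i$ and of $\mathcal G$ are the entries of
\[
\xi_{\bu\bu},\qquad \xi_{++}+\zeta,\qquad \xi_{\bu+},\qquad 2\xi_{+\bu},\qquad \xi_{++}-\zeta .
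\]
These form a basis too, which proves the claim.

Let $\Gamma\subset\Ui\times\Ul$ be generated by the elements $(d_i,d_i)^{\pm1}$ and the entries of the reflection matrix $(S,S^\mu)$. Conjugation by $(d_i,d_i)$ rescales each entry. By Gauss decomposition, the $d_i^{\pm1}$ and the entries of $S^{(0)}_{\bu\bu}$ and $S^{(1)}$ generate the diagonal copy of $\Um$. Apply Lemma \ref{lem:span} with these entries listed first, and then apply (U2) to $\Um$. We find that $\Gamma$ is spanned by the pairs of corresponding standard monomials. By the claim, both projections of $\Gamma$ are injective. The first is onto $\Ui$ by Proposition \ref{prop:X}. So $\Gamma$ is the graph of the required $\mu$.

If $m=0$, the last matrix in the theorem is $u\ell^-S^\mu(u)$, whose coefficients are $-\ell^-$, $\ell^-\mu(X_{WW})$ and $\ell^+$.
\end{proof}

Each factor of that matrix is the image of the generating matrix of the RTT quantum loop superalgebra of $\gl(V_+)$ under an evaluation map. This gives the second sentence of Theorem A.

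\section{Highest weight theory}\label{sec:hw}

In this section we construct the Verma modules and parametrize them by tableaux.

\subsection{Weights and tableaux}

A \emph{weight} is a character of $\Uio$. Identify $\ep_{a'}$ with $\ep_a$ for $a\in\I_\pm$, and regard $P=\bigoplus_{i\in\I}\Z\ep_i$ as a group of weights. The $(a,b)$ entries of all our matrices have weight $\ep_b-\ep_a$, and $\mu$ preserves weights.

Fix \emph{any} total order $\prec$ on $\I$. The positive roots are $\ep_i-\ep_j$ for $i\prec j$, and $P_+$ is the monoid they generate. Put $\hgt\ep_i=\#\{j\mid j\succ i\}$. This defines a height on each coset of $P$, up to a constant. We consider modules which are sums of finite-dimensional weight spaces, with weights in finitely many sets $\delta-P_+$. The weight of an element of $\Ui$ determines its parity, so we fix the parities of the weight spaces once for each coset of $P$.

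The set of \emph{boxes} is $\mathbb B=(\I\times\{1\})\cup(\I_+\times\{2\})$. The box $b=(i,c)$ lies in row $i$ and column $c$, and has sign $s_b=s_i$. Rows are listed from top to bottom in the order $\prec$.

A highest weight $\lambda\in(\kk^\times)^{\mathbb B}$ of $\Ul$ records the eigenvalues $\lambda_{(i,1)}$ of $L^+_{ii}$ and $\lambda_{(i,2)}$ of $\Lambda^+_{ii}$. Put $Q_1=Q$ and $Q_2=-Q^{-1}$. For $b=(i,c)$ define
\begin{equation}\label{eq:x}
x_b=Q_c\,\lambda_b^2\prod_{j\prec i,\ (j,c)\in\mathbb B}q^{-2s_j},\qquad \nu_b=q^{1-s_b}x_b .
\end{equation}
We call $\nu=(\nu_b)$ the \emph{tableau} of $\lambda$. Two tableaux are \emph{row equivalent} if they differ by permutations within rows. We write $\lambda\pm b$ and $\nu\pm b$ for the result of multiplying $\lambda_b$ by $q^{\pm s_b}$, and hence $x_b$ and $\nu_b$ by $q^{\pm2s_b}$. A highest weight with values in an algebraically closed extension of $\kk$ is \emph{generic} if its coordinates are algebraically independent over $\kk$.

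\begin{lemma}\label{lem:even}
Let $V'$ be spanned by some of the $v_i$, $i\in\I$. Let $X'=(L^-)^{-1}L^+$ be formed in $U_q(\gl(V'))$, and let $M'(\lambda)$ be the Verma module for the order $\prec$. Put $x_i=\lambda_i^2\prod_{j\prec i}q^{-2s_j}$, where $i,j$ run over the indices of $V'$.
\begin{enumerate}
\item The central element $\tr X'$ acts on $M'(\lambda)$ by $\sum_is_iq^{-s_i}x_i$.
\item For generic $\lambda$, the module $M'(\lambda)$ is simple, and $M'(\lambda)\otimes V'=\bigoplus_iM'(\lambda+\ep_i)$. The matrix $X'$ acts on the $i$th summand by $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\prec$ is opposite to the natural order, the off-diagonal entries of $L^+$ kill the highest weight vector, and (1) is immediate from (U3). Exchanging two neighbours in $\prec$ changes the highest weight of a typical finite-dimensional simple module by an even or odd reflection, and this only permutes the $x_i$. Such weights are Zariski dense, so (1) holds for every order.

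For generic $\lambda$, the scalars in (1) are distinct on $\lambda+P$. Together with characters, this gives the simplicity and the decomposition. By \eqref{eq:tr}, $zX'$ acts on a summand by the difference of two of these scalars, which is $zx_i$.
\end{proof}

\subsection{Verma modules}

Let $\mathcal I$ be the left ideal of $\Ui$ generated by the entries of $S^{(0)}$ and $S^{(1)}$ of positive weight. Apply Lemma \ref{lem:span} with the entries ordered as negative, zero, positive. It shows that $\mathcal I$ contains every weight space $\Ui_\beta$ with $\beta\notin-P_+$. So $C=\Ui_0/\mathcal I_0$ is an algebra and $\Ui/\mathcal I$ is a right $C$-module. As such, it is spanned by the ordered monomials in the negative entries.

Let $N(\lambda)$ be the Verma module of $\Ul$, pulled back along $\mu$. The action on its top vector defines a homomorphism $C\to\kk[\lambda_b^{\pm1}]$.

\begin{proposition}\label{prop:C}
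This homomorphism is injective. Its image is generated by the elements $d_i^{\pm1}=\prod_c\lambda_{(i,c)}^{\pm1}$ for $i\in\I$, and $x_{(i,1)}+x_{(i,2)}$ for $i\in\I_+$.
\end{proposition}

\begin{proof}
By (U2), the weight zero part of $\Um$ lies in $\Uio+\mathcal I_0$. So $C$ is spanned over $\Uio$ by the ordered monomials in the $X_{aa}$, $a\in\I_+$.

Since $L^-$ is triangular, the elements $((L^-)^{-1}YL^-)_{aa}$ and $Y_{aa}$ act by the same scalar on the top vector. Fix $a\in\I_+$ and take the quantum trace of the corner of $X_{WW}$ with indices $\le a$. Apply Lemma \ref{lem:even}(1) to the corresponding corners of $(L^-)^{-1}L^+$ and $Y_{++}$. Every index $j>a$ has a box in both columns, so the trace acts by
\[
\sum_{i\le a}s_iq^{-s_i}\Bigl(\prod_{j>a,\ j\prec i}q^{2s_j}\Bigr)\sum_cx_{(i,c)} .
\]
For $i\in\I_\bu$, the element $x_{(i,1)}$ is a multiple of $d_i^2$. Thus the images of the $X_{aa}$ and the sums $x_{(a,1)}+x_{(a,2)}$ are related by an invertible triangular substitution over $\Uio$. These sums are algebraically independent over $\Uio$, so the spanning set of $C$ maps to a basis of the stated algebra.
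\end{proof}

The product of the $x_b$ in row $i$ is a fixed multiple of $d_i^2$. So every character of $C$ comes from some $\lambda$. Two choices give the same character if and only if they have the same weight $\delta=(d_i)$ and row equivalent tableaux.

Define the \emph{Verma module} $\Mi(\lambda)=(\Ui/\mathcal I)\otimes_C\kk_\lambda$. The next proposition shows that its top weight space is one-dimensional, so it has a unique simple quotient $\Li(\lambda)$. Every simple module under consideration is of this form, as one sees from a maximal weight space. This includes all finite-dimensional simple modules, since the $\Uio$-eigenvectors span a submodule. Within a coset of $P$ the tableau determines $\delta$, and we also write $\Mi(\nu)$ and $\Li(\nu)$.

\begin{proposition}\label{prop:verma}
For generic $\lambda$, the module $N(\lambda)$ is simple and isomorphic to $\Mi(\lambda)$. The ordered monomials in the negative entries form a $C$-basis of $\Ui/\mathcal I$. Thus, for all $\lambda$,
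\begin{equation}\label{eq:ch}
\ch\Mi(\lambda)=e^\delta\prod_{i\prec j}\bigl(1-s_is_j\,e^{\ep_j-\ep_i}\bigr)^{-s_is_jm_{ij}},
\end{equation}
where $m_{ij}=2$ if $i,j\in\I_+$, and $m_{ij}=1$ otherwise.
\end{proposition}

\begin{proof}
Start from a generic $\lambda$. Extend scalars to Puiseux series in $t$ and replace $\Lambda^\pm$ by $t^{\pm1}\Lambda^\pm$. This gives another generic highest weight, and replaces $Y$ by $t^2Y$. Any two generic weights are related by an isomorphism of fields, so it suffices to treat this one.

Take a $\Ui$-submodule, and pass to its limit at $t=0$ in each weight space. We obtain a subspace $Z\subset N(\lambda)$ of the same character. By \eqref{eq:Smu}, it is stable under the entries of $(L^-)^{-1}L^+$ and of $(L^-)^{-1}YL^+$.

The first pivot of $(L^-)^{-1}L^+$ is the square of some $D_i$. That square separates the eigenspaces of $D_i$, so $Z$ is stable under $D_i^{\pm1}$. Continuing with Gauss elimination, we see that $Z$ is stable under all entries of $L^\pm$. It is then stable under the entries of $Y$, and in the same way under those of $\Lambda^\pm$. By Lemma \ref{lem:even}(2), $Z$ is zero or everything.

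So $N(\lambda)$ is a simple quotient of $\Mi(\lambda)$. Its character is \eqref{eq:ch}, which also counts the spanning monomials of $\Mi(\lambda)$. Hence the two modules agree and the monomials are independent at the generic point. By Proposition \ref{prop:C} they are independent over $C$.
\end{proof}

\section{Translation functors}\label{sec:trans}

In this section we compute the effect of tensoring with $V$ and $V^*$, and deduce linkage and finiteness properties.

\subsection{Action on Verma modules}

Let $\sF=-\otimes V$ and $\sE=-\otimes V^*$. These functors are exact and biadjoint. For $c\in\kk^\times$ let $\sF_c$ be the generalized $c$-eigenspace of $X$ on $\sF$. Let $\sE_c$ be its right adjoint, the corresponding eigenspace of the mate of $X$ on $\sE$.

On the $\Q$-vector space with basis $v_\nu$ indexed by tableaux, define
\[
f_cv_\nu=\sum_{b\,:\,x_b(\nu)=c}v_{\nu+b},\qquad e_cv_\nu=\sum_{b\,:\,x_b(\nu-b)=c}v_{\nu-b}.
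\]
Thus $f_c$ changes an even entry $c$ to $q^2c$, or an odd entry $q^2c$ to $c$, and $e_c$ does the reverse. For each coset of $q^{2\Z}$, this is the action of $\mathfrak{sl}_\infty$ on a tensor product of natural modules and their duals.

We write $[M]$ for the class of $M$ in the completed Grothendieck group, which records its composition multiplicities.

\begin{proposition}\label{prop:trans}
\begin{enumerate}
\item For generic $\lambda$ we have $\sF\Mi(\lambda)=\bigoplus_b\Mi(\lambda+b)$, and $X$ acts on the $b$th summand by $x_b$. Also $\sE\Mi(\lambda)=\bigoplus_b\Mi(\lambda-b)$.
\item On the classes of all Verma modules, $\sF_c$ and $\sE_c$ act as $f_c$ and $e_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $M=\Mi(\lambda)=N(\lambda)$. Compute the determinant of $X-u$ on a weight space of $M\otimes V$ by means of the Schur complement. By \eqref{eq:Smu}, it equals
\[
\det\bigl(Q(L^-)^{-1}L^+-u\bigm|M\otimes W\bigr)\cdot\det\bigl(-Q^{-1}Y-u\bigm|M\otimes V_+\bigr),
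\]
both factors being taken in the same weight. By Lemma \ref{lem:even}(2), the eigenvalues of $X$ are the $x_b$, and $\sF_{x_b}M$ has the character of $\Mi(\lambda+b)$. Its top vector gives a nonzero map $\Mi(\tilde\lambda)\to\sF_{x_b}M$ for some $\tilde\lambda$.

By adjunction, the simple module $M$ is a quotient of $\sE\Mi(\tilde\lambda)$. The composition factors of the latter are defined over the algebraic closure of $\kk(\tilde\lambda)$. So $\lambda$ is algebraic over $\kk(\tilde\lambda)$, and $\tilde\lambda$ is generic. It follows that $\sF_{x_b}M\cong\Mi(\tilde\lambda)$.

Each $y=x_{b'}(\tilde\lambda)$ is an eigenvalue of $X$ on $\sF\Mi(\tilde\lambda)$. So $(x_b,y)$ is a joint eigenvalue of $X_1$ and $\Rc X_1\Rc$ on $\sF^2M$. These operators and $\Rc$ satisfy the relations of the affine Hecke algebra of $GL_2$. Hence, unless $y=q^{\pm2}x_b$, the pair $(y,x_b)$ is also a joint eigenvalue. Therefore $y$ is $q^{\pm2}x_b$ or one of the $x_{b''}$.

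Since $\tilde\lambda$ and $\lambda+b$ have the same weight, they have the same product along each row. By algebraic independence, their tableaux are row equivalent. This proves the assertion about $\sF$. By adjunction, each $\Mi(\lambda-b)$ embeds in $\sE_cM$ for $c=x_b(\lambda-b)$. These submodules exhaust $\sE M$, by characters.

(2) Let $y\in\Ui_0$ and $n\ge0$. By Proposition \ref{prop:verma}, the trace of $yX^n$ on a weight space of $\sF\Mi(\lambda)$ is a Laurent polynomial in $\lambda$. So the formula for it given by (1) holds for all $\lambda$. These traces determine the trace of $y$ on each weight space of $\sF_c\Mi(\lambda)$. By induction on the height, the latter determine the composition multiplicities. The same argument applies to $\sE_c$.
\end{proof}

\subsection{Central characters}

By (U3), the series $O(u)=1+z\tr\bigl(X(u-X)^{-1}\bigr)$ has central coefficients. For a tableau $\nu$ put $\omega(\nu)=\sum_bs_b[\nu_b]$, an element of the free abelian group on $\kk^\times$. Call $\nu$ \emph{typical} if no entry occurs both in an even and in an odd row.

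\begin{lemma}\label{lem:centre}
The series $O(u)$ acts by the same scalar on $\Mi(\nu)$ and $\Mi(\eta)$ if and only if $\omega(\nu)=\omega(\eta)$.
\end{lemma}

\begin{proof}
We first derive the bubble slide of \cite{BSW20} in our conventions. Put $h_1=X_1(u-X_1)^{-1}$, and define $h_2$ likewise from $X_2=\Rc X_1\Rc$. The relation $X_2\Rc=\Rc X_1+zX_2$ gives
\[
h_2\Rc=\Rc h_1+z(1+h_1)h_2,\qquad h_2=\Rc h_1\Rc+zh_1h_2\Rc .
\]
Apply $\tr_2$, use \eqref{eq:tr}, and eliminate $\tr_2(h_2\Rc)$. The result is
\[
O_{M\otimes V}(u)=O_M(u)\,\frac{(u-X)^2}{(u-q^2X)(u-q^{-2}X)} .
\]
By Proposition \ref{prop:trans}(1), this describes how the eigenvalue of $O(u)$ changes under $\lambda\mapsto\lambda+b$. The product
\[
\prod_b\Bigl(\frac{u-q^{-2}\nu_b}{u-\nu_b}\Bigr)^{s_b}
\]
changes in the same way. The ratio of the two is a series in $u^{-1}$ whose coefficients are Laurent polynomials in $\lambda$, invariant under all these shifts. So the ratio does not depend on $\lambda$. Finally, the product and $\omega(\nu)$ determine each other.
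\end{proof}

We call the resulting summands of a module its \emph{$\omega$-blocks}. Two tableaux have the \emph{same type} if, in each row, their entries have the same multiset of cosets modulo $q^{2\Z}$.

\begin{lemma}\label{lem:type}
If $\eta$ is typical and $[\Mi(\nu):\Li(\eta)]\ne0$, then $\nu$ and $\eta$ have the same type.
\end{lemma}

\begin{proof}
The block of $\eta$ has finitely many simple modules, whose tableaux are rearrangements of $\eta$. Suppose that the entry $c$ occurs $n$ times and that $q^2c$ does not occur. Let $\zeta\mapsto\zeta^+$ replace every $c$ by $q^2c$. Then $\sF_c^n/n!$ (if $c$ is even) or $\sE_c^n/n!$ (if $c$ is odd) sends $[\Mi(\zeta)]$ to $[\Mi(\zeta^+)]$, and the other operator is its inverse.

Both operators have nonnegative matrices in the bases of simple modules. So the first sends $[\Li(\zeta)]$ to a positive multiple of $[\Li(\sigma(\zeta)^+)]$, for some permutation $\sigma$. As $\Li(\sigma(\zeta)^+)$ occurs in $\Mi(\zeta^+)$ for every $\zeta$, triangularity forces $\sigma=1$. Thus $[\Mi(\nu):\Li(\eta)]\neq0$ if and only if $[\Mi(\nu^+):\Li(\eta^+)]\ne0$.

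Repeating this step, we may multiply all entries in one coset by $q^{2k}$, for any $k\in\Z$. The difference of the two highest weights then changes by $k\sum_is_i(n_i(\nu)-n_i(\eta))\ep_i$, where $n_i$ counts the entries of row $i$ in that coset. The difference stays in $P_+$ for all $k$, so $n_i(\nu)=n_i(\eta)$ for all $i$.
\end{proof}

\subsection{Finiteness}

Let $e$ be the number of even entries of negative weight in $S^{(0)}$ and $S^{(1)}_{++}$. Define the \emph{growth} of a module, when the limit exists, by
\[
g(M)=\lim_{t\to1^-}(1-t)^e\sum_\beta\dim M_\beta\,t^{-\hgt\beta}.
\]
By \eqref{eq:ch}, all Verma modules have the same growth $g_0>0$. So $g$ is defined and additive on modules of finite length in a typical block.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item A nonzero submodule of a typical Verma module has positive growth.
\item Verma modules have finite length, and $\sE,\sF$ preserve finite length.
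\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\gr\Ui$ in (I2) is generated by $\Uio$ and by root vectors, namely the off-diagonal entries of the full matrix $(1\otimes\pi)(\mathcal R)$ and of $L^-_{\bu\bu}$, normalized by elements of $\U^0$. Their nonzero weights agree, with multiplicities, with those of the entries of $S^{(0)}$ and $S^{(1)}_{++}$.

We apply the degeneration of De Concini and Kac \cite{DK90}. First filter by giving the $(a,b)$ root vector degree $|a-b|$. Then filter by giving it the strictly concave degree $|a-b|(2N-|a-b|)$. By \eqref{eq:RTT}, in the resulting graded algebra the root vectors commute up to nonzero scalars, and the odd ones square to zero. In particular, $\Ui$ is left and right noetherian.

(1) The corresponding graded module of a Verma module is spanned by the ordered monomials in the negative root vectors, applied to the top vector. By \eqref{eq:ch} they form a basis. So this module is free over the skew polynomial ring in the $e$ even negative root vectors. A nonzero submodule contains a free submodule of rank one over this ring, and hence has positive growth.

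(2) Let $L$ be simple with top vector $v$. The identity $(yv)\otimes v'=\sum\pm y_{(1)}(v\otimes \mathsf S(y_{(2)})v')$, where $\mathsf S$ is the antipode, shows that $v\otimes V$ generates $\sF L$. So $\sF L$ is noetherian. The same argument, with $\mathsf S^{-1}$, applies to its graded dual as a right module. So $\sF L$ is also artinian. The case of $\sE$ is the same.

Typical Verma modules have finite length by Lemma \ref{lem:centre}. Any Verma class occurs in the expansion of the image of a typical one under a product of the $\sE_c,\sF_c$, and all coefficients in this expansion are nonnegative.
\end{proof}

\section{The Kazhdan--Lusztig theorem}\label{sec:KL}

In this section we state and prove the main theorem.

\subsection{Statement}

Fix a highest weight, and let $\T$ be the set of tableaux of all highest weights obtained from it by shifts $\pm b$. Let $\Oi$ be the category of subquotients of finite direct sums of modules obtained from the $\Mi(\nu)$, $\nu\in\T$, by applying $\sE$ and $\sF$. By Lemma \ref{lem:finite}, it is abelian, its objects have finite length, and its morphism spaces are finite-dimensional.

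Each box $b$ has a fixed coset of $q^{2\Z}$. Choose a representative $c_0$ of each coset, and write $\nu_b=c_0q^{2n_b}$. For each coset, take the superspace with basis the boxes in that coset, with parities given by $s_b$. Order this basis by rows, and from left to right within a row.

Let $\g$ be the direct sum of the general linear Lie superalgebras of these spaces, with the resulting Borel subalgebra. Identify $\nu\in\T$ with the integral weight $\chi$ such that $(\chi+\rho,\ep_b)=n_b$. Let $\mathcal O$ be the integral BGG category of $\g$, with the conventions of \cite{BLW17}. Denote its Verma, simple and indecomposable projective modules by $M(\nu)$, $L(\nu)$ and $P(\nu)$. Its translation functors act on Verma classes by the same operators $e_c,f_c$.

Call a row \emph{integral} if it has two boxes in the same coset. Call $\nu$ \emph{antidominant} if $s_in_{(i,1)}\le s_in_{(i,2)}$ for every integral row $i$. Each row equivalence class in $\T$ contains exactly one antidominant tableau.

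\begin{theorem}\label{thm:KL}
The simple objects of $\Oi$ are the $\Li(\eta)$ with $\eta\in\T$ antidominant. For such $\eta$ and all $\nu\in\T$,
\begin{equation}\label{eq:KL}
[\Mi(\nu):\Li(\eta)]=[M(\nu):L(\eta)].
\end{equation}
Let $\mathcal S\subset\mathcal O$ be the Serre subcategory generated by the $L(\eta)$ with $\eta$ not antidominant. Then there is an equivalence $\mathcal O/\mathcal S\simeq\Oi$ sending $L(\eta)$ to $\Li(\eta)$.
\end{theorem}

Inverting \eqref{eq:KL} gives the character formula. If $\eta$ is antidominant and $[L(\eta)]=\sum_\nu l_{\nu\eta}[M(\nu)]$, then
\begin{equation}\label{eq:char}
\ch\Li(\eta)=\sum_{\nu\in\T}l_{\nu\eta}\,\ch\Mi(\nu).
\end{equation}
The $l_{\nu\eta}$ are the coefficients of the dual canonical basis of the mixed tensor space, evaluated at $1$ \cite{CLW15,BLW17}.

The functors $\sF,\sE$, the ribbon structure of $V$, and $X$ define an action on $\Oi$ of the affine HOMFLY-PT skein category. This is the quantum Heisenberg category of central charge zero. By \cite[Theorem A]{BSW20}, the $\sE_c,\sF_c$ therefore form a Kac--Moody $2$-representation with nilpotent dots. In particular, $\sE_c$ and $\sF_c$ are biadjoint.

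A \emph{word} $\theta$ is a product of these functors, and $\theta^*$ is its adjoint. We use the same symbols for the functors on $\mathcal O$, and for the operators on $\mathcal V=\bigoplus_{\nu\in\T}\Q v_\nu$. Let $(\cdot,\cdot)$ be the form on $\mathcal V$ for which the $v_\nu$ are orthonormal.

\subsection{Projective objects}

Call $\nu\in\T$ \emph{good} if it satisfies three conditions:
\begin{itemize}
\item it is typical;
\item the two entries of each integral row are equal;
\item among boxes of the same sign and coset, $s_bn_b$ weakly decreases down the rows.
\end{itemize}
Up to a constant, the height of the highest weight of $\Mi(\nu)$ is $\hgt\nu=\sum_{b=(i,c)}s_bn_b\hgt\ep_i$. By the rearrangement inequality, a good $\nu$ has strictly greater height than any other $\eta\in\T$ with $\omega(\eta)=\omega(\nu)$. A good $\nu$ is also typical and dominant for $\g$, so $M(\nu)$ is projective in $\mathcal O$.

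\begin{lemma}\label{lem:proj}
If $\nu$ is good, then $\Mi(\nu)$ is projective in $\Oi$.
\end{lemma}

\begin{proof}
For $Z\in\Oi$, let $Z^\nu$ be the weight space of the $\omega(\nu)$-block of $Z$ in the highest weight of $\Mi(\nu)$. This is an exact functor. It suffices to show that $\mathcal I$ kills $Z^\nu$ and that $C$ acts on it by the character $\nu$, for then $Z^\nu=\Hom(\Mi(\nu),Z)$. This property passes to sums and subquotients. So we may assume that $Z$ is obtained from some $\Mi(\lambda)$ by applying $\sE$ and $\sF$.

Let $\widehat R$ be the completion of $\kk[\lambda_b^{\pm1}]$ at $\lambda$, and let $\hat\lambda$ be its tautological highest weight. Form $\widehat Z$ over $\widehat R$ in the same way. Its weight spaces are free of finite rank, by Proposition \ref{prop:verma}. By Hensel's lemma, the block decomposition of $Z$ lifts to $\widehat Z$. So $Z^\nu$ lifts to a free module $\widehat Z^\nu$.

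Over the algebraic closure of the fraction field, $\widehat Z$ is a direct sum of Verma modules $\Mi(\hat\lambda+\gamma)$ with $\gamma\in\Z^{\mathbb B}$, by Proposition \ref{prop:trans}(1). The $\omega(\nu)$-block consists of those with $\omega(\lambda+\gamma)=\omega(\nu)$. As $\nu$ is good, exactly one $\gamma$ gives the tableau $\nu$, and the others give smaller height. So $\widehat Z^\nu$ lies in the span of the top vectors of copies of a single Verma module. Hence $\mathcal I$ kills it, and $C$ acts on it by scalars which reduce to $\nu$. Now reduce modulo the maximal ideal of $\widehat R$.
\end{proof}

Fix a good $\nu_0\in\T$ in which different rows have no common entry. Let $\Sigma\colon\mathcal V\to\mathcal V$ be the sum over the group of permutations within integral rows. It commutes with all words.

\begin{lemma}\label{lem:dense}
Let $\nu\in\T$ and $n>0$. The span of the vectors $\theta v_{\nu_0}$ contains a vector $\Sigma v_\nu+\xi$ in which $\xi$ involves only tableaux of height $<-n$. It also contains one in which $\xi$ involves only tableaux of height $>n$.
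\end{lemma}

\begin{proof}
The span is stable under the matrix units of $\mathfrak{sl}_\infty$. For $x\ne y$ in one coset, the matrix unit $e_{xy}$ changes an even entry $y$ to $x$, or, up to a sign, an odd entry $x$ to $y$. Choose $\eta\in\T$ with distinct entries, none of which occurs in $\nu_0$ or $\nu$. Moving the entries of $\nu_0$ one at a time, we see that the span contains $\Sigma v_\eta$.

Now run through the boxes $b$ from the last to the first. At each step, apply to $v_\eta$ the matrix unit which changes $\eta_b$ to $\nu_b$ in box $b$. The result is $\pm v_\nu$ plus other terms. Each other term is obtained from $\nu$ by choosing disjoint pairs $(b,b')$ and putting $\eta_b$ in both boxes. Here $b$ and $b'$ have opposite signs, $\nu_b=\nu_{b'}$, and $b$ lies in a row $i$ above the row $j$ of $b'$. Such a pair changes the height by
\[
s_b\bigl(n_b(\eta)-n_b(\nu)\bigr)(\hgt\ep_i-\hgt\ep_j).
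\]
Choose all $s_bn_b(\eta)$ very negative for the first assertion, and very positive for the second. Finally apply $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:enough}
The simple objects of $\Oi$ are the $\Li(\eta)$, $\eta\in\T$. Each is a quotient of a projective object $\theta\Mi(\nu_0)$. If $\eta$ is antidominant, then $P(\eta)$ is a summand of some $\theta M(\nu_0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:type} and the goodness of $\nu_0$, the only Verma module containing $\Li(\nu_0)$ is $\Mi(\nu_0)$. Hence
\begin{equation}\label{eq:pair}
[\theta^*\Mi(\nu):\Li(\nu_0)]=(\theta v_{\nu_0},v_\nu)\qquad(\nu\in\T),
\end{equation}
and the left-hand side vanishes for Verma modules of any other type.

The class $[\Li(\eta)]$ is $[\Mi(\eta)]$ plus a combination of Verma classes of smaller height. So it pairs nontrivially with the second vector of Lemma \ref{lem:dense}, for $\nu=\eta$ and large $n$. Therefore $[\theta^*\Li(\eta):\Li(\nu_0)]\ne0$ for some $\theta$. By Lemma \ref{lem:proj} and adjunction, $\Li(\eta)$ is a quotient of $\theta\Mi(\nu_0)$.

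It also follows that $\Li(\eta)$ occurs in no Verma module of another type. This holds for every type, which gives the list of simple objects.

The same argument applies to $L(\eta)$. Indeed, for antidominant $\eta$, no other tableau row equivalent to $\eta$ occurs in the expansion of $[L(\eta)]$.
\end{proof}

Let $P^\imath(\eta)$ denote the projective cover of $\Li(\eta)$ in $\Oi$.

\subsection{Comparison on a finite window}

Choose an integer $A\ge1$ such that all entries of $\nu_0$ lie in the \emph{window} $|n_b|\le A$. In this subsection, words involve only those $\sE_c,\sF_c$ for which $c$ and $q^2c$ both lie in the window. Let $\kappa\in\T$ have $n_b=-s_bA$ for all $b$. It is good, and these $\sE_c$ kill $\Mi(\kappa)$ and $M(\kappa)$.

Let $G^\imath$ be the direct sum of all objects $\sF_{c_d}\cdots\sF_{c_1}\Mi(\kappa)$, and define $G\in\mathcal O$ in the same way. These are projective objects. We use two published results.

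\smallskip
(K1) Consider an integrable $2$-representation with nilpotent dots, and an object with endomorphism ring $\kk$ which is killed by every $\sE_c$. The endomorphism algebra of the direct sum of its images under all products of the $\sF_c$ is, through the natural action, the cyclotomic quiver Hecke algebra of its weight. See \cite[\S5.1]{Ro08} and \cite[Theorem 4.25]{Ro12}. The blocks of this algebra categorify the weight spaces of the simple highest weight module \cite{KK12}.

(K2) The functor $\Hom(G,-)$ is fully faithful on the projective objects of $\mathcal O$ whose Verma flags involve only tableaux in the window. This is the double centralizer theorem \cite[Theorem 5.1]{LW15}, applied to the truncation of $\mathcal O$ in \cite[\S2]{BLW17}. For several cosets one takes tensor products.

\smallskip
By (K1), the objects $G^\imath$ and $G$ have the same endomorphism algebra $H$. We obtain exact functors $\VV^\imath=\Hom(G^\imath,-)$ and $\VV=\Hom(G,-)$ to $H$-modules.

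Both functors intertwine $\sE_c$ with $c$-restriction, by adjunction. Moreover, $\sE_cG^\imath$ is a sum of summands of $G^\imath$. Hence
\[
\VV^\imath\sF_cZ=\Hom(\sE_cG^\imath,Z)=\Hom_H(\VV^\imath\sE_cG^\imath,\VV^\imath Z),
\]
and likewise for $\VV$. So both intertwine $\sF_c$ with $c$-coinduction. Thus each word $\theta$ corresponds to one and the same functor on $H$-modules.

\begin{proposition}\label{prop:window}
Consider the summands of finite direct sums of the objects $\theta\Mi(\nu_0)$, and those of the objects $\theta M(\nu_0)$. There is an equivalence between these two additive categories which sends $\theta\Mi(\nu_0)$ to $\theta M(\nu_0)$ for every $\theta$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\VV^\imath\Mi(\nu_0)\cong\VV M(\nu_0)$.}
For $\eta\in\T$, Lemma \ref{lem:proj} gives
\begin{equation}\label{eq:dim}
\dim\VV^\imath\Mi(\eta)=\sum(f_{c_d}\cdots f_{c_1}v_\kappa,v_\eta)=\dim\VV M(\eta).
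\end{equation}
The vector $v_\kappa$ is symmetric under permutations of boxes with the same sign and coset, and hence so is the submodule it generates. So \eqref{eq:dim} takes one value $D>0$ on all $\eta\in\T$ with $\omega(\eta)=\omega(\nu_0)$.

Since $\nu_0$ is typical, the same symmetry shows that the $\omega(\nu_0)$-weight space of this submodule is one-dimensional. By (K1), the corresponding block of $H$ has a single simple module. The module $\VV M(\nu_0)$ lies in this block, and has endomorphism ring $\kk$ by (K2). It is therefore simple, as otherwise a map from its head to its socle would be a nonscalar endomorphism. The module $\VV^\imath\Mi(\nu_0)$ lies in the same block and has the same dimension.

\emph{Step 2: $\VV^\imath$ kills no nonzero submodule $Z$ of $\Mi(\nu_0)$.}
By Lemmas \ref{lem:centre} and \ref{lem:type}, we have $[Z]=\sum a_\eta[\Mi(\eta)]$, a finite sum over $\eta\in\T$ with $\omega(\eta)=\omega(\nu_0)$. Then $g_0\sum a_\eta=g(Z)>0$ by Lemma \ref{lem:finite}. So $\dim\VV^\imath Z=D\sum a_\eta>0$.

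\emph{Step 3: $\VV^\imath$ is faithful on our objects.}
Suppose it kills a nonzero map with image $Z\subset\theta\Mi(\nu_0)$. Then it kills $Z$, and hence $\theta^*Z$. By adjunction, $\theta^*Z$ maps nontrivially to $\Mi(\nu_0)$. This contradicts Step 2.

\emph{Step 4.}
By Step 1 we may identify $\VV^\imath\theta\Mi(\nu_0)$ with $\VV\theta M(\nu_0)$ for all $\theta$. Step 3 and (K2) then give injective maps
\[
\Hom(\theta\Mi(\nu_0),\theta'\Mi(\nu_0))\longrightarrow\Hom(\theta M(\nu_0),\theta'M(\nu_0)),
\]
compatible with composition. By adjunction and \eqref{eq:pair}, the left side has dimension $(\theta v_{\nu_0},\theta'v_{\nu_0})$. So does the right side. Hence these maps are bijective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:KL}}

The simple objects were found in Lemma \ref{lem:enough}. Let $\Omega$ be a finite set of antidominant tableaux. Choose a finite direct sum $\Theta$ of words such that $P(\eta)$ is a summand of $\Theta M(\nu_0)$ for all $\eta\in\Omega$.

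For each large $A$, Proposition \ref{prop:window} matches $P(\eta)$ with a summand $P^\imath(\eta')$ of $\Theta\Mi(\nu_0)$. There are finitely many possible maps $\eta\mapsto\eta'$, so one of them occurs for arbitrarily large $A$. For this map, and for \emph{all} words $\theta$,
\begin{equation}\label{eq:theta}
[\theta\Mi(\nu_0):\Li(\eta')]=[\theta M(\nu_0):L(\eta)].
\end{equation}

Consider the functionals $v_\nu\mapsto[\Mi(\nu):\Li(\eta')]$ and $v_\nu\mapsto[M(\nu):L(\eta)]$ on $\mathcal V$. Both vanish on tableaux of sufficiently small height. Both are also invariant under permutations within integral rows. For the second, let $\alpha$ be the simple root of such a row. Then $L(\eta)$ is not locally finite for the corresponding $\mathfrak{sl}_2$, while two Verma modules related by the reflection in $\alpha$ differ by a locally finite module.

By \eqref{eq:theta} and the first vector in Lemma \ref{lem:dense}, the two functionals are equal. Taking $\nu=\eta'$ gives $\hgt\eta\le\hgt\eta'$. Taking $\nu=\eta$ shows that $\Li(\eta')$ occurs in $\Mi(\eta)$. Together these force $\Li(\eta')=\Li(\eta)$, which proves \eqref{eq:KL}.

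We have also shown that, for each finite $\Omega$, there is an isomorphism
\[
\End\Bigl(\bigoplus_{\eta\in\Omega}P(\eta)\Bigr)\cong\End\Bigl(\bigoplus_{\eta\in\Omega}P^\imath(\eta)\Bigr)
\]
matching the idempotents indexed by $\Omega$. These isomorphisms form a torsor $\mathrm{Iso}_\Omega$ under an algebraic group. For $\Omega\subset\Omega'$, the image of $\mathrm{Iso}_{\Omega'}$ in $\mathrm{Iso}_\Omega$ is an orbit of a closed subgroup. So these images stabilize as $\Omega'$ grows. Since $\T$ is countable, the Mittag-Leffler argument gives a compatible family of isomorphisms.

Hence the locally unital algebras $\bigoplus\Hom(P(\eta),P(\zeta))$ and $\bigoplus\Hom(P^\imath(\eta),P^\imath(\zeta))$, summed over antidominant $\eta,\zeta$, are isomorphic. Their categories of finite-dimensional modules are $\mathcal O/\mathcal S$ and $\Oi$, respectively. This completes the proof.\qed

\section{Finite-dimensional modules}\label{sec:fd}

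In this section we choose $\prec$ so that the even rows precede the odd rows. Among rows of the same sign, we put those of length two first. For entries in rows of the same sign $s$, write $x\rhd y$ if $x/y=q^{2sk}$ for some integer $k>0$.

\begin{corollary}\label{cor:fd}
The module $\Li(\nu)$ is finite-dimensional if and only if $\nu$ is row equivalent to a tableau with the following property: whenever $x$ lies directly above $y$ in a column, and their rows have the same sign, we have $x\rhd y$. Every finite-dimensional simple $\Ui$-module is a subquotient of the pullback along $\mu$ of a finite-dimensional simple $\Ul$-module.
\end{corollary}

\begin{proof}
Suppose the tableau has this property. Choose $\lambda$ with this tableau and with the given weight $\delta$. By \eqref{eq:x}, it is dominant for the even part of $\mathfrak l$. So the simple $\Ul$-module of highest weight $\lambda$ is finite-dimensional. This is the criterion of \cite{Zh93}, transported to the order $\prec$ by the braid isomorphisms of \cite[\S3]{Sh25}. The pullback of this module has $\Li(\nu)$ as a subquotient.

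Conversely, let $\Li(\nu)$ be finite-dimensional, with $\nu$ antidominant. Take consecutive rows $i\prec j$ of the same sign, and put $t=e^{\ep_j-\ep_i}$. By \eqref{eq:ch} and \eqref{eq:char}, the part of the character supported on $\delta-\Z_{\ge0}(\ep_i-\ep_j)$ is $e^\delta p(t)/(1-t)^{m_{ij}}$. Here $p(0)=1$, and $p$ is computed in category $\mathcal O$ of the even Levi subalgebra on the boxes of these two rows. Finite dimensionality forces $(1-t)^{m_{ij}}$ to divide $p$.

If $m_{ij}=1$, then $p\ne1$. So $x\rhd y$ for some $x$ in row $i$ and some $y$ in row $j$.

Let $m_{ij}=2$, so that $p$ has at least three terms. Suppose the entries of row $i$ cannot be matched with those of row $j$ by two relations $\rhd$. If the four entries lie in one coset, then the first is minimal or the last is maximal for the order given by $\rhd$, and it stays in place in all composition factors. In all cases, therefore, the computation takes place in $\gl_2$ or $\gl_3$. The row classes that occur then form a chain, and all Verma multiplicities along it equal $1$. So $p$ has at most two terms, a contradiction.

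For each sign, these matchings arrange the rows of length two into two chains. If there are rows of length one, they continue one of the chains, which we take as the first column.
\end{proof}

\begin{example}
Take the purely even pair $(\gl_4,\gl_2\times\gl_2)$, and tableaux with exponents $n_b=1,2,3,4$ in a single coset. Denote a tableau by its top row. Theorem \ref{thm:KL} gives
\[
[\Mi(34)]=[\Li(34)]+[\Li(24)]+[\Li(14)]+[\Li(23)]+2[\Li(13)]+[\Li(12)],
\]
where the coefficient $2$ comes from a nontrivial Kazhdan--Lusztig polynomial of $\mathfrak S_4$. Inverting the full decomposition matrix gives
\[
[\Li(34)]=[\Mi(34)]-[\Mi(24)]-[\Mi(13)]+[\Mi(12)].
\]
So $\Li(34)$ has character $e^\delta(1-t-t^3+t^4)/(1-t)^2=e^\delta(1+t+t^2)$.
\end{example}

\begin{thebibliography}{BSW20}

\bibitem[BW18]{BW18} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque 402 (2018).

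\bibitem[BK08]{BK08} J.~Brundan and A.~Kleshchev, \emph{Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. 196 (2008).

\bibitem[BLW17]{BLW17} J.~Brundan, I.~Losev and B.~Webster, \emph{Tensor product categorifications and the super Kazhdan--Lusztig conjecture}, Int. Math. Res. Not. (2017); arXiv:1310.0349.

\bibitem[BSW20]{BSW20} J.~Brundan, A.~Savage and B.~Webster, \emph{Heisenberg and Kac--Moody categorification}, Selecta Math. 26 (2020); arXiv:1907.11988.

\bibitem[CLW15]{CLW15} S.-J.~Cheng, N.~Lam and W.~Wang, \emph{The Brundan--Kazhdan--Lusztig conjecture for general linear Lie superalgebras}, Duke Math. J. 164 (2015).

\bibitem[CW26]{CW26} S.-J.~Cheng and W.~Wang, \emph{Simple character formulas for finite $W$-superalgebras of type A}, arXiv:2603.01373.

\bibitem[DK90]{DK90} C.~De Concini and V.~Kac, \emph{Representations of quantum groups at roots of 1}, Progr. Math. 92 (1990).

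\bibitem[DDY18]{DDY18} B.~Deng, J.~Du and G.~Yang, \emph{Slim cyclotomic $q$-Schur algebras}, arXiv:1803.09185.

\bibitem[FRT90]{FRT90} L.~Faddeev, N.~Reshetikhin and L.~Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. 1 (1990).

\bibitem[GS19]{GS19} D.~Gurevich and P.~Saponov, \emph{Braided Yangians}, J. Geom. Phys. 138 (2019).

\bibitem[KK12]{KK12} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012).

\bibitem[Ko14]{Ko14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267 (2014).

\bibitem[KS09]{KS09} S.~Kolb and J.~Stokman, \emph{Reflection equation algebras, coideal subalgebras, and their centres}, Selecta Math. 15 (2009).

\bibitem[Le99]{Le99} G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra 220 (1999).

\bibitem[LZ25]{LZ25} H.~Lin and H.~Zhang, \emph{Representations of quantum affine general linear superalgebras at arbitrary 01-sequences}, arXiv:2511.02393.

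\bibitem[Lo12]{Lo12} I.~Losev, \emph{On the structure of the category $\mathcal O$ for $W$-algebras}, S\'emin. Congr. 24 (2012).

\bibitem[LW15]{LW15} I.~Losev and B.~Webster, \emph{On uniqueness of tensor products of irreducible categorifications}, Selecta Math. 21 (2015).

\bibitem[LP26]{LP26} K.~Lu and Y.-N.~Peng, \emph{Representations of shifted super Yangians and finite $W$-superalgebras of type A}, arXiv:2603.07541.

\bibitem[MS97]{MS97} D.~Mili\v ci\'c and W.~Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. 72 (1997).

\bibitem[NDS97]{NDS97} M.~Noumi, M.~Dijkhuizen and T.~Sugitani, \emph{Multivariable Askey--Wilson polynomials and quantum complex Grassmannians}, Fields Inst. Commun. 14 (1997).

\bibitem[Ro08]{Ro08} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Ro12]{Ro12} R.~Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras}, Algebra Colloq. 19 (2012).

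\bibitem[Sh25]{Sh25} Y.~Shen, \emph{Quantum supersymmetric pairs and $\imath$Schur duality of type AIII}, J. Algebra 661 (2025), 853--903. Section numbers refer to the arXiv version.

\bibitem[SW25]{SW25} Y.~Shen and W.~Wang, \emph{Quantum supersymmetric pairs of basic types}, Comm. Math. Phys. 406 (2025); arXiv:2408.02874.

\bibitem[StW26]{StW26} C.~Stroppel and L.~Wang, \emph{Weight modules for quantum symmetric pair subalgebras}, arXiv:2601.18709.

\bibitem[WL26]{WL26} L.~Wang, \emph{Webs and finite dimensional representation theory for quantum symmetric pairs}, arXiv:2610.08057.

\bibitem[Wa21]{Wa21} H.~Watanabe, \emph{Classical weight modules over $\imath$quantum groups}, J. Algebra 578 (2021); arXiv:1912.11157.

\bibitem[Ya94]{Ya94} H.~Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. 30 (1994).

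\bibitem[Zh93]{Zh93} R.~B.~Zhang, \emph{Finite dimensional irreducible representations of the quantum supergroup $U_q(\gl(m/n))$}, J. Math. Phys. 34 (1993).

\end{thebibliography}

\end{document}
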